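\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ov}{\overline}

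\title{A short classification of fusion subcategories\\ of local modules of Type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\footnotesize
\noindent Let $R$ be the regular algebra of a Tannakian group of simple currents in the modular tensor category $\cC(\fg,k)$. We give a short proof of Schopieray's classification of the fusion subcategories of the category of local modules $\cC(\fg,k)_R^0$. One argument, valid in all Lie types and free of dimension estimates, shows that an exceptional subcategory requires a simple current of conformal weight $1$ or $2$. It also determines the degenerate subcategories, which had been left open, and shows that the original list of exceptions must be enlarged in four cases, among them $E_6$ at level $3$.
\end{abstract}

\section{Introduction}

A simple complex Lie algebra $\fg$ and a positive integer $k$ determine a unitary modular tensor category $\cC(\fg,k)$. If $H$ is a group of simple currents with trivial twists, the sum $R$ of its elements is a connected \'etale algebra, said to be of \emph{Type D}, and the local $R$-modules form a new modular tensor category $\cC(\fg,k)_R^0$. The simple currents which survive generate pointed subcategories, and these have relative commutants. Theorem \ref{main} lists the cases in which $\cC(\fg,k)_R^0$ can have any other fusion subcategory, and describes the subcategories in those cases.

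For trivial $H$ the fusion subcategories were found by Sawin \cite{Sawin}. Nontrivial $H$ is harder because weights fixed by a simple current split into several modules, whose fusion rules cannot be read from the Weyl alcove. After the cases of $\fsl_2$ \cite[Section 5.5]{DNO} and $\fsl_3$ \cite{Sch17}, Schopieray treated all $\fg$ in \cite[Theorem 1]{Sch}. He deduces from Sawin's theorem that an exceptional nondegenerate subcategory forces the free module on the dominant short root $\beta$ to factor into two split modules. He then excludes such factorizations type by type, using the classification of objects of integer dimension, results on the smallest quantum dimensions, and many estimates and numerical checks. We know of no other proof.

We keep Sawin's theorem and the weight $\beta$, and replace the rest of this reduction by two remarks. First, if the product of a simple module $X$ with the free module on $\beta$ is simple, then their double braiding is a scalar, and this forces $X$ to come from a simple current. For any other $X$, the product $X^*\otimes X$ therefore meets the free module on $\beta\otimes\beta$ nontrivially, and in an exceptional subcategory it must do so at a fixed weight $\nu$. Second, a weight $\nu$ fixed by the simple current $k\lambda_j$ is equidistant from $0$ and $k\lambda_j$. This says that the conformal weight of $k\lambda_j$ is the coefficient of the simple root $\alpha_j$ in $\nu$, which is at most $2$. A short table of cases remains.

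The comparison of $X^*\otimes X$ with $\beta\otimes\beta$ is taken from Sawin \cite[end of Section 2]{Sawin}, who shows that the relevant products are not simple by inspecting corners of the alcove. The consequences of a scalar double braiding are well known \cite[Section 3.3]{DGNO}, and simple products of simple objects are studied in \cite{BLR}. What we add is that the braiding makes Sawin's comparison available for split modules, and that the outcome is controlled by conformal weights.

The statement of \cite[Theorem 1]{Sch} needs a correction: it omits subcategories for $(E_6,3)$, $(\fsl_8,2)$, $(\fsp_{16},1)$ and $(\fso_8,4)$. Theorem \ref{main} supplies these and implies the original statement in every other case (Note \ref{compare}). It also replaces the unspecified degenerate exceptions of that statement by an explicit list. All references to \cite{Sch} are to the arXiv version; we have not compared the journal version.

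Section \ref{pre} states the results that we quote. Theorem \ref{main} is proved in Section \ref{sub}, where Section \ref{generic} contains the whole reduction and the later subsections identify the exceptions. Section \ref{obs} returns to some questions raised in \cite{Sch}.

\section{Preliminaries}\label{pre}

\subsection{Braided fusion categories}

Our general reference is \cite{EGNO}. All dimensions are positive. We write $\langle X\rangle$ for the fusion subcategory generated by $X$, and call a fusion category \emph{simple} if it has no proper nontrivial fusion subcategory. Two objects \emph{centralize} each other if their double braiding is the identity. For simple $X,Y$ this is equivalent to $s_{X,Y}=\dim(X)\dim(Y)$ \cite[Proposition 2.5]{Mu03}.

If $\cE$ is a fusion subcategory of a modular tensor category $\cD$, its \emph{relative commutant} $\cE'$ consists of the objects of $\cD$ which centralize $\cE$. The \emph{M\"uger center} $\cE\cap\cE'$ is symmetric, so its objects have integer dimension, and $\cE$ is \emph{nondegenerate} when this center is trivial. One has $\cE''=\cE$, and $\cD\simeq\cE\boxtimes\cE'$ when $\cE$ is nondegenerate \cite[Theorems 3.2, 4.2]{Mu03}. The next two lemmas are standard.

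\begin{lemma}\label{scalar}
If $X\otimes W$ is simple, then $X$ centralizes $W\otimes W^*$.
\end{lemma}

\begin{proof}
By Schur's lemma the half-braidings $c_{X,-}$ and $c_{-,X}^{-1}$ differ on $W$ by a scalar $t$. By duality they differ on $W^*$ by $t^{-1}$, so they agree on $W\otimes W^*$.
\end{proof}

\begin{lemma}\label{product}
Let $\cP$ be pointed, and let $\cK_1,\dots,\cK_m$ be simple and not pointed. Every fusion subcategory $\cE$ of $\cP\boxtimes\cK_1\boxtimes\cdots\boxtimes\cK_m$ is the product of a fusion subcategory of $\cP$ with some of the $\cK_i$.
\end{lemma}

\begin{proof}
Let $U=P\boxtimes U_1\boxtimes\cdots\boxtimes U_m\in\cE$ be simple. If $U_i\neq\one$, then $U_i$ is not invertible, so $U\otimes U^*$ contains a nontrivial simple object of $\cK_i$, and $\cK_i\subset\cE$. Tensoring $U$ with the $U_i^*$ then shows that $P\in\cE$.
\end{proof}

\subsection{Fusion categories from Lie theory}\label{lie}

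We refer to \cite[Section 3.3]{BK} and \cite[Section 1]{Sawin} for $\cC=\cC(\fg,k)$. Long roots have squared length $2$, and simple roots $\alpha_j$ and fundamental weights $\lambda_j$ are numbered as in Bourbaki. Put $\kappa=k+h^\vee$ and $[m]=\sin(m\pi/\kappa)/\sin(\pi/\kappa)$. A \emph{weight} will mean a simple object of $\cC$, labelled by a point $\lambda$ of the Weyl alcove. Its dimension is given by the quantum Weyl formula, and its twist is $\theta(\lambda)=e^{2\pi i h(\lambda)}$, where $h(\lambda)=\langle\lambda,\lambda+2\rho\rangle/2\kappa$ is the \emph{conformal weight}. The multiplicities in $\lambda\otimes\mu$ are at most the classical ones, with equality when $\lambda+\mu$ is in the alcove \cite{Be}.

The \emph{simple currents} are $0$ and the weights $k\lambda_j$ for which $\alpha_j$ has coefficient $1$ in the highest root; such an $\alpha_j$ is long. They form a group $Z$, and they are the only invertible weights unless $(\fg,k)=(E_8,2)$ \cite{Fu}. Tensoring with a simple current permutes the weights by an isometry of the alcove \cite[Theorem 0]{Sawin}, given by a symmetry of the affine Dynkin diagram, and
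\begin{equation}\label{hJ}
h(k\lambda_j)=\tfrac{k}{2}\langle\lambda_j,\lambda_j\rangle .
\end{equation}
A subgroup of $Z$ is Tannakian when $h$ is integral on it. The weights centralizing $Z$ are those in the root lattice, and they span the adjoint subcategory $\cC_\ad$.

We write $\fso_N$ for $N\geq5$, so that $\fsp_4=\fso_5$ and $\fsl_4=\fso_6$, and give its weights in orthonormal coordinates, omitting final zeros. The \emph{vector current} $(k)$ generates a subgroup $H_v$ of order $2$, which is centralized exactly by the weights with integer coordinates. It replaces the first coordinate $a$ of a weight by $k-a$ and, for even $N$, changes the sign of the last coordinate. For $N=2n$ there are also two \emph{spinor currents} $(\frac k2,\dots,\frac k2,\pm\frac k2)$, of conformal weight $nk/8$. Here $\kappa=N+k-2$ and
\begin{equation}\label{sodim}
\dim(1)=1+[N-1],\qquad \dim(2)=[N-1]\bigl(1+[N]/[2]\bigr).
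\end{equation}

We quote four results. The last three serve only to identify exceptions.

\begin{itemize}
\item[(Q1)] \cite[Theorem 1]{Sawin} Unless $k=2$ and $\fg$ is $\fso_N$, $E_7$ or $E_8$, a fusion subcategory of $\cC$ is pointed or contains $\cC_\ad$.

\item[(Q2)] \cite[Theorem 5.1]{Ga} The categories $\cC(\fsp_{2n},k)$ and $\cC(\fsp_{2k},n)$ have the same fusion rules.

\item[(Q3)] \cite[Theorem 2]{GRR} If $8\mid N$ and $J$ is a spinor current of $\cC(\fso_N,2)$, then the local modules over $\one\oplus J$ have the fusion rules of $\cC(\fso_{N/4},2)$. For $N=8$ and $N=16$ this means the rules of $\ZZ/8\ZZ$ and of $\cC(\fsl_2,2)^{\boxtimes2}$.

\item[(Q4)] \cite[Theorem A]{MPS} Let $X$ be a simple object of a unitary braided fusion category such that $X\otimes X$ is the sum of $\one$, $X$ and a third, different, simple object. If $\dim(X)=\sin(\frac{3\pi}{N+2})/\sin(\frac{\pi}{N+2})$ with $N\geq5$, then there is a pivotal tensor functor $\cC(\fsl_2,N)_\ad\to\langle X\rangle$ taking $2\lambda_1$ to $X$.
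\end{itemize}

The theorem behind (Q4) identifies the category generated by a vertex $\one\to X^{\otimes3}$ with quantum $SO(3)$, provided that its trace pairing is nondegenerate and the vertex is rotation invariant. The first condition follows from unitarity. For the second, the two elementary braidings act on the line $\Hom(\one,X^{\otimes3})$ by the same scalar $b$, with $b^2=\theta(X)^{-1}$, and rotation acts by $\theta(X)b^2=1$.

\subsection{De-equivariantization and algebras of Type D}

From now on $H\subset Z$ is a nontrivial Tannakian subgroup with regular algebra $R$, and $\cD=\cC_R^0$. No such $H$ exists for $E_7$ or $E_8$ at level $2$. The category $\cD$ is the de-equivariantization of the relative commutant of $H$, and it is unitary and modular. The following facts can be found in \cite{Mu00} and \cite[Section 4]{DGNO}.

The free module functor $\lambda\mapsto\ov\lambda=\lambda\otimes R$, defined on the objects centralizing $H$, is faithful and braided, and preserves dimensions and twists. Every simple object of $\cD$ is a summand of $\ov\lambda$ for some weight $\lambda$. The character group $G$ of $H$ acts on $\cD$ by braided autoequivalences. It fixes each $\ov\lambda$ and permutes the isomorphism classes of its simple summands transitively. Moreover
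\[
\dim\Hom(\ov\lambda,\ov\mu)=\#\{J\in H: J\otimes\lambda\cong\mu\}.
\]
So $\ov\lambda$ is simple exactly when the stabilizer of $\lambda$ in $H$ is trivial. If the stabilizer has order $p=2$ or $3$, then $\ov\lambda$ is a sum of $p$ distinct simple objects of dimension $\dim(\lambda)/p$. Finally, de-equivariantization can be carried out in stages, and the de-equivariantization of a braided fusion category by a Tannakian M\"uger center is nondegenerate.

\begin{definition}
Let $\cP\subset\cD$ be the pointed subcategory spanned by the $\ov J$ with $J\in Z$ centralizing $H$; its simple objects form a subgroup of $Z/H$. A fusion subcategory $\cE\subset\cD$ is \emph{exceptional} if neither $\cE$ nor $\cE'$ is contained in $\cP$.
\end{definition}

Thus the subcategories which are not exceptional are those of $\cP$ and their relative commutants, and $\cE'$ is exceptional whenever $\cE$ is.

\section{Fusion subcategories of $\cC(\fg,k)_R^0$}\label{sub}

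Put $\phi=(1+\sqrt5)/2$. A \emph{Fibonacci category} has two simple objects $\one$ and $X$, with $X\otimes X\cong\one\oplus X$, so that $\dim(X)=\phi$. These categories account for all the exceptions missing from \cite{Sch}.

\begin{example}\label{e6}
In $\cC(E_6,3)$ the two nontrivial simple currents have conformal weight $2$, so we may take $H=Z$. They fix the weight $\lambda_4$ at the trivalent node. With $\kappa=15$ the quantum Weyl formula gives
\[
\dim(\lambda_4)=\frac{[5][9]^2[10][13][14]}{[2]^2[3]^2[7]}
=\frac{[6]^2}{[3]^2}\cdot\frac{[5]^2}{[2][7]}=\phi^2\cdot\frac3\phi=3\phi .
\]
Hence $\ov{\lambda_4}$ splits into three objects of dimension $\phi$. We will see in Section \ref{isolated} that each generates a Fibonacci category and that $\cD$ is the product of the three.
\end{example}

\begin{theorem}\label{main}
The category $\cD=\cC(\fg,k)_R^0$ has no exceptional fusion subcategory outside the following cases, which are listed up to triality for $\fso_8$. Equivalences are equivalences of fusion categories.
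\begin{itemize}
\item[(a)] For $(\fsl_3,3)$, $\cD$ is pointed with group $\ZZ/2\ZZ\times\ZZ/2\ZZ$.
\item[(b)] For $(\fso_{2n+1},2)$, $\cD$ is pointed with group $\ZZ/(2n+1)\ZZ$.
\item[(c)] For $(\fso_{2n+1},4)$ there are exactly two exceptional subcategories. Both are equivalent to $\cC(\fsl_2,2n+1)_\ad$, and $\cD$ is their product.
\item[(d)] For $(\fsp_8,2)$ the same holds with $\cC(\fsl_2,5)_\ad$.
\item[(e)] For $(\fso_{2n},2)$ with $n\geq4$ and $H=H_v$, $\cD$ is pointed with group $\ZZ/2n\ZZ$.
\item[(f)] For $(\fso_{2n},2)$ with $4\mid n$ and $H=Z$, $\cD$ is pointed with group $\ZZ/(n/2)\ZZ$.
\item[(g)] For $(\fso_{2n},2)$ with $4\mid n$ and $H$ generated by a spinor current, $\cD$ has the fusion rules, and so the lattice of fusion subcategories, of $\cC(\fso_{n/2},2)$.
\item[(h)] For $(\fso_{2n},4)$ with $n\geq6$ even and $H=Z$ there are exactly two exceptional subcategories. Both are equivalent to $\cC(\fsl_2,2n)_S^0$, where $S=\one\oplus2n\lambda_1$, and $\cD$ is their product.
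\item[(i)] For $(\fso_{2n},4)$ with $n\geq3$ and $H=H_v$ there are exactly two exceptional subcategories. Both are equivalent to $\cC(\fsl_2,2n)_\ad$ and are degenerate, with M\"uger center $\cP$ of rank $2$.
\item[(j)] For $(\fsl_2,8)$, $(\fsl_8,2)$, $(\fsp_{16},1)$, $(E_6,3)$, and for $(\fso_8,4)$ with $H=Z$, $\cD$ is the product of $\cP$ with $2,2,2,3,4$ Fibonacci categories respectively. The exceptional subcategories are the products of a fusion subcategory of $\cP$ with at least one, but not all, of the Fibonacci factors.
\end{itemize}
Furthermore $\cD_\pt=\cP$ unless $(\fg,k)$ is $(\fso_N,2)$, $(\fsl_2,4)$, $(\fsp_8,1)$ or $(\fsl_3,3)$.
\end{theorem}

\begin{note}\label{compare}
The fusion subcategories of a pointed category correspond to subgroups, so (a)--(h) give the items with the same letters in \cite[Theorem 1]{Sch}. Item (i) there allows unspecified degenerate subcategories of commutants of degenerate pointed subcategories, in Types A and D with $H\neq Z$; ours are of this kind. In (j), the case $(\fsl_2,8)$ is well known and can be read as (c) for $\fso_3$. In the other four cases a single Fibonacci factor is nondegenerate, is not pointed, has a commutant which is not pointed, and is not on the list of \cite{Sch}. So the addition of (j) is necessary. We claim no priority for these factorizations: that of $(\fso_8,4)$ follows from \cite[Lemma 4]{Sch}, and two others are suggested by the entries $E_{6,3}G_{2,1}^3$ and $C_{8,1}F_{4,1}^2$ of Schellekens' list \cite{Sche}.
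\end{note}

The proof of Theorem \ref{main} occupies Sections \ref{generic}--\ref{four}.

\subsection{All types at generic levels}\label{generic}

In Lemmas \ref{free} and \ref{key} we assume that $(\fg,k)\neq(\fso_N,2)$. The first is a form of an observation in \cite[Section 3]{Sch}.

\begin{lemma}\label{free}
Let $\lambda$ be a noninvertible weight centralizing $H$. Then $\langle\ov\lambda\rangle'\subset\cP$, with equality if $\lambda$ is in the root lattice. In particular no exceptional subcategory contains $\ov\lambda$.
\end{lemma}

\begin{proof}
Suppose that a simple summand of $\ov\mu$ centralizes $\ov\lambda$. Applying $G$, all its simple summands do, and so $\mu$ centralizes $\lambda$. By (Q1), $\mu$ centralizes $\cC_\ad$, and hence $\mu\in Z$. Conversely, the root lattice centralizes $Z$.
\end{proof}

\begin{lemma}\label{key}
Let $\gamma$ be a noninvertible weight which centralizes $H$ and is fixed by no nontrivial simple current. Then $\cD_\pt=\cP$, and each exceptional subcategory contains a simple summand of $\ov\nu$ for some weight $\nu\subset\gamma\otimes\gamma^*$ fixed by a nontrivial element of $H$.
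\end{lemma}

\begin{proof}
Write $\gamma\otimes\gamma^*=\one\oplus M$. Then $M\neq0$, and $M$ has no invertible summand, since such a summand would fix $\gamma$. Let $X\in\cD$ be simple and not in $\cP$. By Lemma \ref{free} it does not centralize $\ov M$, so by Lemma \ref{scalar} the product $X\otimes\ov\gamma$ is not simple. As $\ov\gamma$ is simple, $X$ is not invertible, which proves $\cD_\pt=\cP$. Moreover
\[
2\leq\dim\End(X\otimes\ov\gamma)=1+\dim\Hom(X^*\otimes X,\ov M),
\]
so $X^*\otimes X$ contains a simple summand of $\ov\nu$ for some weight $\nu\subset M$. An exceptional subcategory contains such an $X$, and hence this summand, but by Lemma \ref{free} it does not contain $\ov\nu$. Therefore $\ov\nu$ is not simple, and $\nu$ has a nontrivial stabilizer in $H$.
\end{proof}

If $\cC$ is pointed then $\cD=\cP$ and there is nothing to prove. So assume that $k\geq2$ when $\fg$ is simply laced. Then the dominant short root $\beta$ (the highest root in the simply laced case) lies in the alcove. It is self-dual and centralizes $H$. It is not invertible, because $\beta\in Z$ only for $(\fsl_2,2)$ and $(\fso_{2n+1},1)$, where there is no nontrivial $H$.

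\begin{lemma}\label{sieve}
Let $J=k\lambda_j$ be a simple current. If $J$ fixes $\beta$, then $h(J)=1$. If $J$ fixes a weight contained in $\beta\otimes\beta$, then $h(J)\in\{1,2\}$.
\end{lemma}

\begin{proof}
Tensoring with $J$ is an isometry taking $0$ to $k\lambda_j$, so a fixed weight $\nu$ satisfies $\|\nu\|=\|\nu-k\lambda_j\|$. By (\ref{hJ}) this reads $\langle\nu,\lambda_j\rangle=h(J)$. Since $\alpha_j$ is long, the left side is the coefficient of $\alpha_j$ in $\nu$. That coefficient is $1$ for $\nu=\beta$. For $\nu\subset\beta\otimes\beta$ it is an integer, and it is at most $2$ because $2\beta-\nu$ is a sum of positive roots. Finally $h(J)>0$.
\end{proof}

A weight fixed by a simple current is fixed by its powers, so we need only consider currents of prime order $p$. For $\fsl_n$ these are the $k\lambda_{in/p}$ with $0<i<p$. They all fix the same weights, and their conformal weights are $i(p-i)nk/2p^2$. They rotate the affine Dynkin diagram freely, so a fixed weight exists only if $p\mid k$. If $p\geq5$, then $i=2$ gives $h\geq p-2\geq3$, which Lemma \ref{sieve} excludes. Table \ref{tab} lists what remains for $\fsl_n$, and the solutions of $h(J)=1,2$ in the other types.

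\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|c|l|l}
$\fg$ & $J$ & $h(J)$ & $h(J)=1$ & $h(J)=2$\\ \hline
$\fsl_n$ & order $2$ & $nk/8$ & $(\fsl_2,4)$, $(\fsl_4,2)$ & $(\fsl_2,8)$, $(\fsl_4,4)$, $(\fsl_8,2)$\\
$\fsl_n$ & order $3$ & $nk/9$ & $(\fsl_3,3)$ & $(\fsl_3,6)$, $(\fsl_6,3)$\\
$\fso_N$ & vector & $k/2$ & $(\fso_N,2)$ & $(\fso_N,4)$\\
$\fso_{2n}$, $n$ even & spinor & $nk/8$ & $(\fso_8,2)$ & $(\fso_8,4)$, $(\fso_{16},2)$\\
$\fsp_{2n}$, $n\geq3$ & order $2$ & $nk/4$ & $(\fsp_8,1)$ & $(\fsp_8,2)$, $(\fsp_{16},1)$\\
$E_6$ & order $3$ & $2k/3$ & none & $(E_6,3)$\\
$E_7$ & order $2$ & $3k/4$ & none & none
\end{tabular}
\caption{Simple currents of prime order allowed by Lemma \ref{sieve}.}\label{tab}
\end{table}

Suppose that $(\fg,k)$ is not in the column $h(J)=1$. Then Lemma \ref{key} applies with $\gamma=\beta$. It proves the last sentence of Theorem \ref{main}, and shows that there is no exceptional subcategory unless $H$ contains a current from the column $h(J)=2$. So the theorem is proved for every case outside the table, and it remains to describe $\cD$ for the entries.

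\subsection{Types $B$ and $D$ at level $2$}\label{two}

These cases are well known; see \cite{GRR} and its references. Let $H=H_v$ in $\cC(\fso_N,2)$. The weights centralizing $H$ are the simple currents and the exterior powers $(1^j)$ with $1\leq j<N/2$. The latter are fixed by $H$, so $\cD$ has rank $N$. All these weights lie in the subcategory generated by $(1)$ \cite[Section 3]{Sawin}, and $\dim(1)=2$ by (\ref{sodim}). Hence $\cD$ is generated by the two invertible summands $g_1,g_2$ of $\ov{(1)}$. From $(1)\otimes(1)=\one\oplus(2)\oplus(1,1)$ we get
\[
(g_1\oplus g_2)^{\otimes2}\cong\one\oplus\one\oplus\ov{(1,1)}.
\]
Only $\one$ occurs twice, so $g_1\otimes g_2\cong\one$, and $\cD$ is pointed with group $\ZZ/N\ZZ$. This gives (b) and (e). For $N=6$ the two proper nontrivial subcategories are $\cP$ and $\cP'$, so neither is exceptional.

A spinor current has conformal weight $N/8$, so other choices of $H$ require $8\mid N$. For $H=Z$ we further condense the subgroup of order $2$ in $\ZZ/N\ZZ$. Its commutant has index $2$, so the result is cyclic of order $N/4$, which is (f). Item (g) is (Q3).

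\subsection{Isolated cases of Types $A$, $C$ and $E_6$}\label{isolated}

\paragraph{The cases $(\fsl_2,4)$, $(\fsp_8,1)$, $(\fsl_3,3)$.}
Here $H=Z$ has order $p=2,2,3$. The only weight in the root lattice outside $Z$ is $\beta$, which is fixed and has dimension $p$. So $\cD$ is pointed of rank $p+1$, and $G$ permutes its nontrivial simple objects transitively. The group is therefore $\ZZ/3\ZZ$ in the first two cases, which gives no exception, and $\ZZ/2\ZZ\times\ZZ/2\ZZ$ in the third, which is (a).

\paragraph{The cases $(\fsl_3,6)$, $(\fsl_6,3)$.}
Here $|H|=3$, $\kappa=9$, and ten weights lie in the root lattice of $\fsl_n$. They are the free $H$-orbits of $0$, $\beta$ and $2\lambda_1+\lambda_{n-2}$, and one fixed weight $\nu=2\lambda_1+2\lambda_2$, respectively $\lambda_2+\lambda_4$. Modulo $1$ their conformal weights are $0$, $n/9$, $2n/9$ and $\mp1/9$. If $\cE$ were exceptional, Lemma \ref{key} would give summands $X\in\cE$ and $Y\in\cE'$ of $\ov\nu$. Every simple summand of $X\otimes Y\subset\ov{\nu\otimes\nu}$ would then have twist $\theta(\nu)^2=e^{\mp4\pi i/9}$. No weight in the root lattice has this twist, so there is no exception.

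\paragraph{The cases $(\fsl_2,8)$, $(\fsl_8,2)$, $(\fsp_{16},1)$, $(E_6,3)$.}
The only choice for $H$ is the group of simple currents lying in the root lattice, of order $p=2,2,2,3$. It fixes the weight
\[
\nu=4\lambda_1,\qquad\lambda_2+\lambda_6,\qquad\lambda_4,\qquad\lambda_4
\]
respectively, which lies in the root lattice. Its dimension is $1/\sin(\pi/10)=2\phi$ in the first three cases and $3\phi$ in the last (Example \ref{e6}). So $\ov\nu=X_1\oplus\cdots\oplus X_p$ with distinct $X_i$ of dimension $\phi$. Since $\cD_\pt=\cP$, the description of $H$ shows that $\one$ is the only invertible object of $\langle\ov\nu\rangle$.

Write $X_i\otimes X_i^*=\one\oplus W$. Then $W$ is self-dual of dimension $\phi<2$, and hence simple. The product $W\otimes X_i$ contains $X_i$ with a complement of dimension $1$, which must be $\one$. So $W\cong X_i$, and $\langle X_i\rangle$ is a Fibonacci category. It is nondegenerate because $\phi\notin\ZZ$. For $i\neq j$ the objects $X_i^{\otimes2}$ and $X_j^{\otimes2}$ share only $\one$, so $X_i\otimes X_j$ is simple, and $X_i$ centralizes $X_j\subset X_j\otimes X_j^*$ by Lemma \ref{scalar}. Thus $\langle\ov\nu\rangle$ is the nondegenerate product of the $\langle X_i\rangle$. Its commutant is $\cP$ by Lemma \ref{free}, whence
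\[
\cD\simeq\cP\boxtimes\langle X_1\rangle\boxtimes\cdots\boxtimes\langle X_p\rangle .
\]
Lemma \ref{product} now gives the first four cases of (j).

\subsection{Types $B$ and $D$ at level $4$}\label{four}

By Section \ref{generic}, and triality when $N=8$, we may assume that $H$ contains $H_v$. The answer is the one predicted by rank-level duality with $\fso_4=\fsl_2\oplus\fsl_2$, but we derive it from the square of a single weight.

\begin{lemma}\label{levelfour}
For $(\fso_N,4)$ and $H=H_v$ there are exactly two exceptional subcategories $\cX$ and $\cY$. They satisfy $\cY'=\cX$ and $\cX\cap\cY=\cP$, together they generate $\cP'$, and each is equivalent to $\cA=\cC(\fsl_2,N)_\ad$ as a fusion category.
\end{lemma}

\begin{proof}
\emph{Construction.} The classical decompositions
\begin{align*}
(1)\otimes(1)&=\one\oplus(1,1)\oplus(2),\\
(2)\otimes(2)&=\one\oplus(4)\oplus(1,1)\oplus(3,1)\oplus(2)\oplus(2,2)
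\end{align*}
hold at level $4$. As $\kappa=N+2$, formula (\ref{sodim}) gives $\dim(1)=1+[3]$ and $\dim(2)=2[3]$, and so $\dim(1,1)=[3]^2$. The vector current exchanges $(1,1)$ with $(3,1)$ and fixes $(2)$ and $(2,2)$. Write $\ov{(2)}=X\oplus Y$ and $\ov{(2,2)}=X_2\oplus Y_2$; the group $G$ exchanges the summands in each pair. Then $\dim(X)=\dim(Y)=[3]>1$ and
\[
X^{\otimes2}\oplus Y^{\otimes2}\oplus2(X\otimes Y)\cong
2\bigl(\one\oplus\ov{(1,1)}\bigr)\oplus X\oplus Y\oplus X_2\oplus Y_2 .
\]
Multiplicities give $X\otimes Y\subset\one\oplus\ov{(1,1)}$, and dimensions then give $X\otimes Y\cong\ov{(1,1)}$. This simple object is not $\one$, so $X$ and $Y$ are self-dual. It is not $X$, so $Y\not\subset X^{\otimes2}$. By the symmetry under $G$ we may therefore choose the names so that
\begin{equation}\label{square}
X\otimes X\cong\one\oplus X\oplus X_2 .
\end{equation}
By Lemma \ref{scalar}, $Y$ centralizes $X\otimes X$ and hence $X$. So $\cX=\langle X\rangle$ and $\cY=\langle Y\rangle$ centralize each other. Neither is pointed, so both are exceptional.

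\emph{Commutants.} Lemma \ref{free} for $\lambda=(2)$ gives $\cX'\cap\cY'=\cP$, so $\cX$ and $\cY$ generate $\cP'$. Let $U\in\cP'\cap\cY'$ be simple, and choose simple $X_0\in\cX$, $Y_0\in\cY$ with $U\subset X_0\otimes Y_0$. Then $Y_0\subset X_0^*\otimes U$, so
\begin{equation}\label{y0}
Y_0\in\cY\cap\cY'\subset\cX'\cap\cY'=\cP .
\end{equation}
For odd $N$ the category $\cP$ is trivial. For even $N$ it has one nontrivial simple object $P$, and $P\in\cP'$ because the spinor currents lie in the root lattice. Taking $U=P$ in (\ref{y0}), we find $P=X_0$ or $P=Y_0$. Since $G$ fixes $P$ and exchanges $\cX$ with $\cY$, we have $\cP\subset\cX\cap\cY$ for every $N$. Then $\cY'\subset\cP'$, so (\ref{y0}) applies to every simple $U\in\cY'$ and shows that $U\in\cX$. Hence $\cY'=\cX$ and $\cX\cap\cY=\cP$.

\emph{Uniqueness.} By Lemma \ref{key} with $\gamma=(1)$, every exceptional subcategory $\cE$ contains $X$ or $Y$, say $X$. Then $\cE'\subset\cY$ is exceptional and does not contain $X$, so it contains $Y$. Thus $\cE'=\cY$ and $\cE=\cX$.

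\emph{Identification.} By (\ref{square}) and (Q4) there is a tensor functor $\Phi:\cA\to\cX$ with $\Phi(2\lambda_1)=X$, and every simple object of $\cX$ is a summand of an object in its image. The functor is faithful, and the squares of $2\lambda_1$ and $X$ both have $3$-dimensional endomorphism algebras, so $c_{X,X}$ is in the image of $\Phi$. As $2\lambda_1$ generates $\cA$, the braiding of $\cX$ pulls back to a braiding of $\cA$, which we now use.

Let $M\in\cA$ be simple, and suppose that $\Phi(M)$ has a simple summand in $\cP\subset\cX'$. Encircling $M$ with a loop labelled $2\lambda_1$ is multiplication by $s_{M,2\lambda_1}/\dim(M)$. Applying $\Phi$ and restricting to that summand shows that this scalar is $\dim(2\lambda_1)$, so $M$ centralizes $2\lambda_1$. If $M$ were not invertible, then $M\otimes M$ would contain $2\lambda_1$, and $X$ would centralize itself, contrary to $\cX\cap\cX'=\cP$. So $M$ is invertible.

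It follows that $\Phi$ maps the invertible objects of $\cA$ onto those of $\cP$. Each category has one such object for odd $N$ and two for even $N$, so this map is bijective. Hence $\one\subset\Phi(M)$ only for $M=\one$. By rigidity $\Phi$ is full, and so it is an equivalence.
\end{proof}

Lemma \ref{levelfour} proves (c) and (i). For $N=5$ we have $H=Z$, and apart from Lemmas \ref{free} and \ref{key} the proof uses only the fusion rules of $\cC$. By (Q2) it applies equally to $(\fsp_8,2)$, which proves (d).

There remains $H=Z$ of order $4$. The spinor currents have conformal weight $N/4$, so $4\mid N$. Keep the notation $\cP,\cX,\cY$ of Lemma \ref{levelfour}. The new category of local modules is the de-equivariantization of $\cP'$ by $\cP$, and it is generated by those of $\cX$ and $\cY$. These centralize each other, and are nondegenerate because $\cP$ is the M\"uger center of both $\cX$ and $\cY$. So the category is their product.

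As a fusion category, each factor depends only on $\cA$ and the half-braiding of its invertible object $N\lambda_1$. Two such half-braidings differ by a character of the universal grading group of $\cA$, which is trivial because the generator $2\lambda_1$ occurs in its own square. Hence each factor is equivalent to $\cC(\fsl_2,N)_S^0$. For $N\geq12$ this category is simple and not pointed by Section \ref{generic}, and for $N=8$ it is a product of two Fibonacci categories by Section \ref{isolated}. Lemma \ref{product} gives (h) and the last case of (j). This exhausts Table \ref{tab} and completes the proof of Theorem \ref{main}. \qed

\begin{corollary}
If $H=Z$, then $\cC(\fg,k)_R^0$ is simple outside cases (a)--(d), (f), (h) and (j) of Theorem \ref{main}.
\end{corollary}

\begin{proof}
Here $\cP$ is trivial, so every proper nontrivial fusion subcategory is exceptional.
\end{proof}

\section{Observations and a problem}\label{obs}

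Lemma \ref{key} does not ask for a factorization of $\cD$, so it makes no distinction between degenerate and nondegenerate subcategories. For this reason Theorem \ref{main} also settles Problem 1 of \cite{Sch}, which asks for the degenerate ones.

Question 1 of \cite{Sch} asks whether, for even $n$ and $|H|=n/2$, the adjoint subcategory of $\cC(\fsl_n,n)_R^0$ always factors over $\mathrm{sVec}$. If two subcategories centralize each other and neither is pointed, then both are exceptional. So for $n\geq6$ there is no nontrivial factorization. Lemma \ref{levelfour} produces the two factors predicted by Conjectures 1 and 2 of \cite{Sch}, although we have identified them only as fusion categories.

Lemma \ref{key} uses Lie theory only through (Q1), and Lemma \ref{sieve} uses only the geometry of the alcove. This suggests that the method extends beyond positive integer levels.

\begin{problem}
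Classify the fusion subcategories of the categories of local modules of Type D for quantum groups at the remaining roots of unity.
\end{problem}

\end{document}
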